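\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Cutting the Rim of a Lens: Contractions Can Decrease the Mean Width of an Intersection of Congruent Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the centers of finitely many congruent balls in $\RR^d$ are moved so that no distance between them grows.
One expects the intersection of the balls to get larger, and when size is measured by volume, this is a form of the Kneser--Poulsen conjecture.
Alexander conjectured in 1985 that in the plane the perimeter cannot decrease either, and Bezdek extended this conjecture to the mean width in all dimensions.
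We show that the extended conjecture is false for every $d\geq 3$.
In $\RR^3$, five balls suffice.
More generally, for every $1\leq k\leq d-2$, we describe a smooth motion in $\RR^d$ during which no distance increases, but which lowers the $k$th intrinsic volume of the intersection.
Volume and surface area are known to be monotone under such motions, so the range of $k$ is the largest possible.
The examples are obtained by making disjoint cuts in the sharp rim of a lens and accounting for the cuts one at a time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is the observation that balls overlap more when they are pushed together.
It is surprisingly hard to say in what sense this is true.
We begin with the problem and our answer, and then explain the idea behind the construction.

For a finite set $X\subset\RR^d$, let $K(X)$ be the intersection of the closed unit balls centered at the points of $X$.
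A \emph{contraction} of $X$ is a rearrangement of the points that increases no pairwise distance.
A \emph{smooth contraction} is a smooth motion of the points in $\RR^d$ during which they stay distinct and every pairwise distance is non-increasing.
We measure a convex body $K$ by its intrinsic volumes $V_1(K),\ldots,V_d(K)$.
Here $V_d$ is the volume, $V_{d-1}$ is half the surface area, and $V_1$ is a constant multiple of the mean width.

The Kneser--Poulsen conjecture for intersections, in the case of congruent balls, says that a contraction cannot decrease $V_d(K(X))$; see the survey~\cite{BLN}.
Alexander~\cite{Alexander} conjectured that for $d=2$, the same holds for the perimeter, that is, for $V_1$.
Bezdek~\cite[Conjecture~4]{Bezdek} formulated the version for all dimensions:
\begin{quote}
For every $d\geq 2$, a contraction of the centers of finitely many congruent balls in $\RR^d$ cannot decrease the mean width of their intersection.
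\end{quote}

We disprove this conjecture in every dimension $d\geq 3$.
In fact, for each $k\in\{1,\ldots,d-2\}$ we find a smooth contraction in $\RR^d$ that strictly decreases $V_k(K(X))$; see Theorem~\ref{thm:main}.
Let us compare the different measures of size in the light of this result:
\begin{itemize}
\item
Volume and surface area cannot decrease under a smooth contraction~\cite{Csikos,BC}.
Hence $V_k$, for $k\geq 1$, is monotone under smooth contractions if and only if $k\in\{d-1,d\}$.

\item
Combining intrinsic volumes does not help.
Consider the continuous, motion invariant valuations that are monotone for balls of every common radius.
Up to an additive constant, they are exactly the non-negative combinations of volume and surface area; see Corollary~\ref{cor:valuations}.

\item
In the plane, mean width and surface area are the same measure.
Our construction therefore does not apply to Alexander's original conjecture, which remains open, as does the Kneser--Poulsen conjecture.
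\end{itemize}

\subsection{Cutting corners}

Our construction has a parallel in the work of Abrahamsen and Thorup~\cite{AT} on toolpaths for milling machines.
They consider planar regions whose curvature is bounded on one side only.
They reach the largest such region inside a given one by removing convex corners with local cuts along unit circles, and they analyze the process cut by cut.
Our bodies also obey a one-sided bound, although in the opposite direction: their curvature is at least $1$.
We also cut corners, with unit spheres, and account separately for each cut, but we do not need the theorems of~\cite{AT}.

The intersection of two unit balls is a \emph{lens}, and all of its corners lie on its \emph{rim}, where the two spheres meet.
A third unit ball can be placed so that it cuts away only a small piece around a part of the rim.
We make several such cuts and keep them disjoint, so that their effects on $V_k$ add up.

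Now push the two centers of the lens together, while keeping their distances to all other centers fixed.
The lens grows, which is a gain.
At the same time, the other centers are forced away from the axis of the lens, so the cuts get deeper, which is a loss.
If these centers lie in a half-space whose boundary contains the axis, they can move outwards without moving apart.
They may have to move towards each other, but this has no effect on $V_k$ as long as the cuts stay disjoint.

When the two centers are close and narrow cuts occupy a fraction $p$ of the rim, the loss turns out to be about $p\,(d-k)$ times the gain.
The half-space condition allows $p$ to approach $1/2$.
This is enough for $k\leq d-3$ and gives a tie for $k=d-2$.
We break the tie with one wide cut that hangs over the boundary of the half-space.

\subsection{Approaches based on convex hulls}

There is a good reason to believe the conjecture.
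If the common radius $r$ tends to infinity, then $2r$ minus the mean width of the intersection tends to the mean width of the convex hull of $X$.
By the work of Sudakov~\cite{Sudakov} and Alexander~\cite{Alexander}, the latter cannot increase under a contraction.
One might hope to carry their arguments over to finite radii, at least when $r$ is large compared to the diameter of $X$.

Our examples rule this out, since the diameter of $X$ can be made arbitrarily small compared to $r$.
With $r=1$, the set $X$ has length of order $\ee$ and width of order $\ee^2$.
A unit circle arc over a chord of length $\ee$ also has height of order $\ee^2$.
The curvature of the balls thus remains visible across the width of $X$, however small $\ee$ is, and it is what keeps the cuts apart.

\subsection{Comparison with earlier work}

Bezdek and Connelly~\cite{BC} proved the Kneser--Poulsen conjecture in the plane, using a variation formula of Csik\'os~\cite{Csikos}.
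Arman, Bondarenko, Prymak, and Radchenko~\cite{ABPR} recently proved it for $d+5$ balls in $\RR^d$.
Alexander's planar conjecture holds for at most four disks, as shown by Bezdek, Connelly, and Csik\'os~\cite{BCC}.

The closest work on other intrinsic volumes concerns \emph{uniform} contractions, where some number separates all distances before the contraction from all distances after it.
Bezdek and Nasz\'odi~\cite{BN} proved that such a contraction of at least $(1+\sqrt2)^d$ congruent balls decreases none of the intrinsic volumes of the intersection.
Bezdek~\cite{Bezdek} obtained further results of this type, including Alexander's conjecture for all uniform contractions, and offered them as support for the extended conjecture.
To our knowledge, no counterexample was known for any pair $(d,k)$.
Our result shows that for $k\leq d-2$, these theorems cannot be extended to all contractions, or even to all smooth ones.

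\subsection{Outline of the paper}

Section~\ref{sec:found} collects the facts that we need about intrinsic volumes and intersections of balls.
In Section~\ref{sec:construction}, we define the cuts and the motion, and we reduce the problem to packing caps on a sphere.
Section~\ref{sec:caps} provides the packings and states the resulting theorems.

\section{Mathematical foundation}\label{sec:found}

\subsection{General notation and conventions}

From now on, $d\geq 3$ and $1\leq k\leq d$.
We write $B(c,r)$ for the closed ball with center $c$ and radius $r$, and we put $B(c):=B(c,1)$ and $B:=B(0)$.
For a real number $x$, let $x_+:=\max\{x,0\}$.
For a non-empty compact convex set $H$ and a unit vector $u$, let $h_H(u):=\max_{x\in H}\ip xu$.
The maximum is attained at a unique point $x_H(u)$ for almost every $u$.
The symbol $\EE_u$ denotes the average over the unit sphere of $\RR^d$.

It is convenient to normalize the intrinsic volumes as $v_j(H):=V_j(H)/V_j(B)$, so that $v_0=1$.
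Then $v_j(H)$ is the mixed volume of $j$ copies of $H$ and $d-j$ copies of $B$, divided by the volume of $B$.

\subsection{Intrinsic volumes and the formula of Csik\'os}

We use the following standard facts, for which we refer to Schneider~\cite{Schneider}.
The functional $v_j$ is monotone under inclusion and homogeneous of degree $j$.
On subsets of $B$, it is Lipschitz with respect to the Hausdorff distance.
It is a \emph{valuation}, which means that
\begin{equation}\label{eq:valuation}
v_j(K\cup K')+v_j(K\cap K')=v_j(K)+v_j(K')
\end{equation}
whenever $K$, $K'$, and $K\cup K'$ are compact and convex.
Since mixed volumes are linear in each argument,
\begin{equation}\label{eq:binomial}
K+H=B\quad\Longrightarrow\quad v_k(K)=\sum_{j=0}^k(-1)^j\binom kj v_j(H).
\end{equation}
Finally,
\begin{equation}\label{eq:v1v2}
v_1(H)=\EE_u\, h_H(u)\qquad\text{and}\qquad
v_2(H)=\frac1{d-1}\,\EE_u\left(d\,h_H(u)^2-|x_H(u)|^2\right).
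\end{equation}
The second identity is the usual formula $v_2=\EE_u(h^2-|\nabla h|^2/(d-1))$ with the spherical gradient $\nabla h$, rewritten using $|x_H|^2=h^2+|\nabla h|^2$.

The next theorem is known.
We only use it to see that our range of $k$ is optimal, and we recall how it is derived.

\begin{theorem}[\cite{Csikos,BC}]\label{thm:known}
If $K(X)$ has non-empty interior, then a smooth contraction of $X$ decreases neither $V_d(K(X))$ nor $V_{d-1}(K(X))$.
\end{theorem}

\begin{proof}
Let the centers be $c_i(t)$ and put $d_{ij}(t):=|c_i(t)-c_j(t)|$.
The formula of Csik\'os, in the form given in~\cite{BC}, states that
\[
\frac{\mathrm d}{\mathrm dt}\vol_d\Big(\bigcap_i B(c_i(t),r)\Big)=-\sum_{i<j}d_{ij}'(t)\,\vol_{d-1}(W_{ij}),
\]
where $W_{ij}$ is the set of points $x$ with $|x-c_i|=|x-c_j|=\max_l|x-c_l|\leq r$.
These sets grow with $r$.
Hence the total change in volume is non-negative and non-decreasing in $r$.
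Its derivative at $r=1$ is the total change in surface area.
\end{proof}

\subsection{The complementary summand}

It is well known that an intersection of unit balls is a Minkowski summand of $B$; see for instance~\cite{AF}.
We need the other summand in explicit form.
Let $X=\{c_1,\ldots,c_N\}$.
For a vector $\lambda$ of non-negative weights with sum $1$, define
\[
c_\lambda:=\sum_i\lambda_ic_i\qquad\text{and}\qquad q_\lambda:=\sum_i\lambda_i|c_i|^2-|c_\lambda|^2 .
\]

\begin{lemma}\label{lem:summand}
Suppose that $K(X)$ has non-empty interior, and let $H(X)$ be the convex hull of all the balls $B(-c_\lambda,\,1-\sqrt{1-q_\lambda})$.
Then $K(X)+H(X)=B$.
\end{lemma}

\begin{proof}
For every point $x$, we have $\sum_i\lambda_i|x-c_i|^2=|x-c_\lambda|^2+q_\lambda$.
Thus $0\leq q_\lambda<1$ and $K(X)\subset B(c_\lambda,\sqrt{1-q_\lambda})$ for every $\lambda$.

Let $u$ be a unit vector, and let $x$ maximize $\ip xu$ over $K(X)$.
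Since the interior is non-empty, there are Lagrange multipliers $\mu_i\geq0$ with $u=\sum_i\mu_i(x-c_i)$, where $\mu_i=0$ unless $|x-c_i|=1$.
For $\lambda:=\mu/\sum_i\mu_i$, the vector $x-c_\lambda$ has direction $u$ and length $\sqrt{1-q_\lambda}$.
Therefore
\[
h_{K(X)}(u)=\min_\lambda\left(\ip{c_\lambda}u+\sqrt{1-q_\lambda}\right)=1-h_{H(X)}(u).\qedhere
\]
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{Preliminaries}

Fix orthogonal unit vectors $e,\nu\in\RR^d$.
Let $S$ be the unit sphere of $e^\perp$, which has dimension $d-2$, and let $\sigma$ be the uniform probability measure on $S$.
We think of $S$ as the set of directions from the axis $\RR e$ to the rim.

The construction has two parameters, a time $s\in[0,1]$ and a small scale $\ee>0$.
The lens at time $s$ is
\[
L_s:=B(a e)\cap B(-a e),\qquad\text{where}\quad a=a(s):=\sqrt{\ee^2-\ee^4s/4}.
\]
Note that $a=\ee-\ee^3s/8+O(\ee^5)$.
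All asymptotic notation refers to $\ee\to0$ with everything else fixed.
Every center that we use is within distance $O(\ee)$ of the origin, so all intersections have non-empty interior when $\ee$ is small.

\subsection{Specifying a cut using a cap}

A \emph{cap} is a closed ball $C$ in $S$ with angular radius $\beta\in(0,\pi/2)$.
It can be written as
\[
C=\{\theta\in S\colon \ip y\theta\geq1\}
\]
for a unique vector $y\in e^\perp$, which points towards the center of $C$ and has length $1/\cos\beta$.
To \emph{cut} the lens with $y$ means to intersect it with the ball $B(-\ee^2y/2)$.
The part of the rim that is removed corresponds, up to a small error, to $C$.

A \emph{packing} is a finite family of pairwise disjoint caps whose centers lie in the closed hemisphere $\{\theta\in S\colon\ip\theta\nu\geq0\}$.
The caps themselves may reach outside the hemisphere.
Consider a packing $C_1,\ldots,C_m$ with vectors $y_1,\ldots,y_m$, and write $y_i=z_i+b_i\nu$, where $z_i\perp\nu$ and $b_i\geq0$.
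We let these vectors move according to
\[
y_i(s):=z_i+\sqrt{b_i^2+s}\;\nu,\qquad\text{so that}\qquad |y_i(s)|^2=|y_i|^2+s.
\]
Our set of centers at time $s$ is
\[
X_s:=\{ae,\,-ae\}\cup\{c_1(s),\ldots,c_m(s)\},\qquad\text{where}\quad c_i(s):=-\tfrac{\ee^2}2\,y_i(s).
\]

\subsection{Basic properties of cuts}

We first check that the motion is a contraction, and then that the cuts do not interfere.

\begin{lemma}\label{lem:contraction}
No distance between points of $X_s$ increases with $s$.
The motion is analytic as a function of $\tau=\sqrt s$.
\end{lemma}

\begin{proof}
The distance $2a(s)$ is decreasing.
The squared distance from $\pm ae$ to $c_i(s)$ is
\[
a^2+\ee^4|y_i(s)|^2/4=\ee^2+\ee^4|y_i|^2/4,
\]
which is constant.
In the difference $y_i(s)-y_j(s)$, only the component along $\nu$ changes.
For $s>0$, its absolute value is
\[
\frac{|b_i^2-b_j^2|}{\sqrt{b_i^2+s}+\sqrt{b_j^2+s}},
\]
which is non-increasing.
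For the last claim, note that $\sqrt{b_i^2+\tau^2}$ is analytic if $b_i>0$, and that it equals $\tau$ if $b_i=0$.
\end{proof}

\begin{lemma}\label{lem:additive}
For every packing, there is $s_0>0$ such that for all $s\in[0,s_0]$ and all sufficiently small $\ee$, the $m+2$ points of $X_s$ are distinct and
\[
v_k(K(X_s))=v_k(L_s)-\sum_{i=1}^m\Big(v_k(L_s)-v_k\big(L_s\cap B(c_i(s))\big)\Big).
\]
\end{lemma}

\begin{proof}
The caps are compact and pairwise disjoint, and $y_i(s)$ is continuous in $s$.
Hence there are $s_0,\eta\in(0,1)$ such that for every $s\leq s_0$, the enlarged caps
\[
C_i'(s):=\{\theta\in S\colon\ip{y_i(s)}\theta\geq1-\eta\}
\]
are pairwise disjoint.
In particular, the centers are distinct.

Let $R_i:=L_s\setminus B(c_i(s))$ be the region removed by the $i$th cut, and consider $x\in R_i$.
Adding the inequalities $|x\pm ae|^2\leq1$ gives $|x|^2\leq1-a^2$.
Since $|x-c_i(s)|^2>1$, we get
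\[
\ip x{y_i(s)}>\frac{a^2-\ee^4|y_i(s)|^2/4}{\ee^2}=1-O(\ee^2)\geq1-\eta.
\]
The projection $x'$ of $x$ to $e^\perp$ thus satisfies $0<|x'|\leq1$ and $x'/|x'|\in C_i'(s)$.
It follows that the regions $R_i$ are pairwise disjoint.

Let $K_j:=L_s\setminus(R_1\cup\cdots\cup R_j)$, which is convex.
The convex sets $K_{j-1}$ and $L_s\setminus R_j$ have intersection $K_j$, and by disjointness their union is $L_s$.
By~\eqref{eq:valuation},
\[
v_k(K_{j-1})-v_k(K_j)=v_k(L_s)-v_k(L_s\setminus R_j).
\]
Summing over $j$ proves the lemma.
\end{proof}

\subsection{The cost of a cut}

It remains to understand a lens with at most one cut.
A uniformly random unit vector in $\RR^d$ can be written as $u=te+\sqrt{1-t^2}\,\theta$, where $t$ and $\theta$ are independent, $\theta$ has distribution $\sigma$, and $t$ has density $\gamma(1-t^2)^{(d-3)/2}$ on $[-1,1]$.
Here $\gamma>0$ is a constant depending on $d$, and integration gives $\EE|t|=2\gamma/(d-1)$.

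We define
\[
\Gamma:=\frac{k\gamma}{4(d-1)}\qquad\text{and}\qquad
\Phi(|y|^2):=\int_S\Big((d-1)P^2+2(d-k)P\Big)\,\mathrm d\sigma,
\]
where $y\in e^\perp$ and $P=P(\theta):=(\ip y\theta-1)_+$.
By symmetry, the integral depends only on $|y|$.

\begin{lemma}\label{lem:cost}
For fixed $s\in[0,1]$ and $y\in e^\perp$, the following holds.
\begin{enumerate}
\item\label{it:gain}
$v_k(L_s)-v_k(L_0)=\Gamma\ee^3s+o(\ee^3)$.
\item\label{it:loss}
$v_k(L_s)-v_k\big(L_s\cap B(-\ee^2y/2)\big)=\Gamma\ee^3\,\Phi(|y|^2)+o(\ee^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reduction to $v_1$ and $v_2$.}
We apply Lemma~\ref{lem:summand} to the centers $-ae$, $ae$, and $-\ee^2y/2$.
Let $w$ be the weight of the third center, and let $\xi$ be the weight of the first minus that of the second.
These parameters range over $w\geq 0$ and $|\xi|\leq1-w$, and
\[
-c_\lambda=a\xi e+\tfrac{\ee^2}2wy,\qquad
q_\lambda=a^2(1-w-\xi^2)+\tfrac{\ee^4}4w(1-w)|y|^2.
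\]
Hence $1-\sqrt{1-q_\lambda}=\frac{\ee^2}2(1-w-\xi^2)+O(\ee^4)$, uniformly in $\lambda$.
The complementary summand is therefore within Hausdorff distance $O(\ee^4)$ of the convex hull $H_y$ of the balls
\begin{equation}\label{eq:balls}
B\Big(a\xi e+\tfrac{\ee^2}2wy,\ \tfrac{\ee^2}2(1-w-\xi^2)\Big),\qquad w\geq0,\quad|\xi|\leq1-w.
\end{equation}
For $y=0$, the third ball contains $L_s$, so $H_0$ corresponds to the uncut lens.

The set $H_y$ is contained in $I+\delta B$, where $I$ is a segment of length $2\ee$ and $\delta=O(\ee^2)$.
A segment has $v_i(I)=0$ for $i\geq2$.
Thus $v_j(H_y)\leq\delta^j+j\delta^{j-1}v_1(I)=O(\ee^5)$ for $j\geq3$.
Now~\eqref{eq:binomial} and the Lipschitz property give
\begin{equation}\label{eq:expansion}
v_k\big(L_s\cap B(-\ee^2y/2)\big)=1-k\,v_1(H_y)+\binom k2v_2(H_y)+O(\ee^4).
\end{equation}

\medskip\noindent
\emph{The support function of $H_y$.}
For $z\in\RR$ and $p\geq0$, let
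\[
T(z,p):=\max_{|\xi|\leq1}\Big(z\xi+1-\xi^2+p(1-|\xi|)\Big),
\]
and let $\xi(z,p)$ be the maximizer, which is unique by strict concavity.
Consider a unit vector $u$ with $\ip ue=t$, and put
\[
z:=2at/\ee^2\qquad\text{and}\qquad p:=(\ip yu-1)_+.
\]
The support function of the ball~\eqref{eq:balls} at $u$ is $\frac{\ee^2}2\big(z\xi+1-\xi^2+w(\ip yu-1)\big)$.
It is best to take $w=1-|\xi|$ if $p>0$, and $w=0$ otherwise.
Consequently, for almost every $u$,
\begin{equation}\label{eq:support}
h_{H_y}(u)=\tfrac{\ee^2}2\,T(z,p)\qquad\text{and}\qquad x_{H_y}(u)=a\,\xi(z,p)\,e+O(\ee^2).
\end{equation}

The function $T$ is even in $z$, and $\xi$ is odd in $z$.
For $z\geq0$, we have
\[
\xi(z,p)=\min\{1,(z-p)_+/2\}\qquad\text{and}\qquad
T(z,p)=\begin{cases}1+p&\text{if }z\leq p,\\ p+T(z-p,0)&\text{if }z\geq p.\end{cases}
\]
In particular, $\xi(z,p)=1$ and $T(z,p)=z$ for $z\geq p+2$.
So on $[p,\infty)$, the functions $T(z,p)-z$ and $1-\xi(z,p)^2$ are compactly supported, and they are translates of the same functions for $p=0$ on $[0,\infty)$.
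Only the interval $[0,p]$ and its mirror image make a net contribution to the following integrals:
\begin{align}
\int_\RR\big(T(z,p)-T(z,0)\big)\,\mathrm dz&=2\int_0^p(1+p-z)\,\mathrm dz=p^2+2p,\label{eq:int1}\\
\int_\RR\big(\xi(z,0)^2-\xi(z,p)^2\big)\,\mathrm dz&=2\int_0^p1\,\mathrm dz=2p.\label{eq:int2}
\end{align}

\medskip\noindent
\emph{Proof of statement~\ref{it:loss}.}
When $|z|>|y|+2$, both $H_y$ and $H_0$ are supported at the same point $\pm ae$.
In comparing their values in~\eqref{eq:v1v2}, we may thus restrict attention to the band $|z|\leq|y|+2$, where $t=O(\ee)$.
In the band, the uniform measure is $(1+o(1))\frac{\gamma\ee}2\,\mathrm dz\,\mathrm d\sigma(\theta)$, and $p$ tends to $P(\theta)$ uniformly.
By~\eqref{eq:support}, we also have $h_{H_y}^2=O(\ee^4)$ and $|x_{H_y}|^2=\ee^2\xi(z,p)^2+O(\ee^3)$ there, and likewise for $H_0$ with $p=0$.
Since $T$ and $\xi$ are continuous, \eqref{eq:int1} and~\eqref{eq:int2} yield
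\begin{align*}
v_1(H_y)-v_1(H_0)&=\frac{\gamma\ee^3}4\int_S(P^2+2P)\,\mathrm d\sigma+o(\ee^3),\\
v_2(H_y)-v_2(H_0)&=\frac{\gamma\ee^3}{d-1}\int_SP\,\mathrm d\sigma+o(\ee^3).
\end{align*}
By~\eqref{eq:expansion}, the cost of the cut is $k$ times the first difference minus $\binom k2$ times the second, up to $O(\ee^4)$.
This equals
\[
\Gamma\ee^3\int_S\Big((d-1)(P^2+2P)-2(k-1)P\Big)\,\mathrm d\sigma+o(\ee^3)=\Gamma\ee^3\,\Phi(|y|^2)+o(\ee^3).
\]

\medskip\noindent
\emph{Proof of statement~\ref{it:gain}.}
Between times $0$ and $s$, the set $H_0$ changes only through $a$, which decreases by $\ee^3s/8+O(\ee^5)$.
By~\eqref{eq:support}, the derivative of $h_{H_0}(u)$ with respect to $a$ is $t\,\xi(z,0)$.
This lies between $0$ and $|t|$, and it equals $|t|$ unless $t=O(\ee)$.
Hence $v_1(H_0)$ decreases by
\[
\frac{\ee^3s}8\,\EE|t|+o(\ee^3)=\frac{\gamma\ee^3s}{4(d-1)}+o(\ee^3).
\]
The two versions of $H_0$ are contained in a ball of radius $O(\ee)$ and have Hausdorff distance $O(\ee^3)$.
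By homogeneity and the Lipschitz property, $v_2(H_0)$ changes by $O(\ee^4)$.
The statement now follows from~\eqref{eq:expansion} with $y=0$.
\end{proof}

\subsection{Comparing gain and loss}

Let $C$ be a cap with radius $\beta$, and let $\vartheta$ denote the angular distance from its center.
The \emph{weight} of $C$ is
\begin{equation}\label{eq:weight}
\wt(C):=\int_C\big(1+(d-1-k)\cos\beta\cos\vartheta\big)\,\mathrm d\sigma.
\end{equation}
The weight is the rate at which the cost of the cut grows, as we show next.

\begin{lemma}\label{lem:weight}
If the cap $C$ has vector $y$, then $\Phi'(|y|^2)=\wt(C)$.
\end{lemma}

\begin{proof}
Put $R:=|y|=1/\cos\beta$, so that $P=(R\cos\vartheta-1)_+$.
The integrand defining $\Phi$ is locally Lipschitz in $R$ and differentiable except on the null set $\partial C$.
Differentiating with respect to $R^2$ gives
\begin{align*}
\Phi'(R^2)&=\frac1R\int_C\big((d-1)(R\cos\vartheta-1)+d-k\big)\cos\vartheta\,\mathrm d\sigma\\
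&=\int_C\big((d-1)\cos^2\vartheta-(k-1)\cos\beta\cos\vartheta\big)\,\mathrm d\sigma.
\end{align*}
Under $\sigma$, the angle $\vartheta$ has density proportional to $\sin^{d-3}\vartheta$, and
\[
\int_0^\beta\big((d-1)\cos^2\vartheta-1\big)\sin^{d-3}\vartheta\,\mathrm d\vartheta
=\cos\beta\sin^{d-2}\beta
=(d-2)\cos\beta\int_0^\beta\cos\vartheta\sin^{d-3}\vartheta\,\mathrm d\vartheta.
\]
We may therefore replace $(d-1)\cos^2\vartheta$ by $1+(d-2)\cos\beta\cos\vartheta$ in the integral over $C$, which gives~\eqref{eq:weight}.
\end{proof}

The preceding lemmas combine into a criterion that no longer mentions balls.

\begin{theorem}\label{thm:criterion}
Suppose that there is a packing of $m$ caps with total weight greater than $1$.
Then there is a smooth contraction of $m+2$ points in $\RR^d$ that strictly decreases $V_k$ of the intersection of the unit balls around them.
The motion can be confined to an arbitrarily small ball.
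\end{theorem}

\begin{proof}
Define
\[
F(s):=s-\sum_{i=1}^m\Big(\Phi(|y_i|^2+s)-\Phi(|y_i|^2)\Big).
\]
We have $F(0)=0$, and Lemma~\ref{lem:weight} gives $F'(0)=1-\sum_i\wt(C_i)<0$.
We can thus fix $s\in(0,s_0]$ with $F(s)<0$, where $s_0$ is taken from Lemma~\ref{lem:additive}.
Applying Lemmas~\ref{lem:additive} and~\ref{lem:cost} at times $0$ and $s$, we get
\[
v_k(K(X_s))-v_k(K(X_0))=\Gamma\ee^3F(s)+o(\ee^3),
\]
which is negative for all sufficiently small $\ee$.
By Lemmas~\ref{lem:contraction} and~\ref{lem:additive}, the motion from $X_0$ to $X_s$ is a smooth contraction.
It stays within distance $O(\ee)$ of the origin.
\end{proof}

As a check, consider the two largest values of $k$.
By~\eqref{eq:weight}, we have $\wt(C)=\sigma(C)$ for $k=d-1$ and $\wt(C)<\sigma(C)$ for $k=d$.
No packing then has weight greater than $1$, in agreement with Theorem~\ref{thm:known}.

\section{Choosing the caps}\label{sec:caps}

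\subsection{Caps inside a hemisphere}

Let $S^+:=\{\theta\in S\colon\ip\theta\nu>0\}$.
The most obvious packings fill $S^+$ with small caps.

\begin{lemma}\label{lem:fill}
Let $k\leq d-1$, let $U\subset S$ be open, and let $\eta>0$.
There are finitely many pairwise disjoint caps in $U$ with total weight at least $(d-k)\,\sigma(U)-\eta$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small.
By the Vitali covering theorem, $U$ contains finitely many pairwise disjoint caps of radius less than $\delta$ and total measure at least $\sigma(U)-\delta$.
By~\eqref{eq:weight}, their total weight is at least
\[
\big(1+(d-1-k)\cos^2\delta\big)\big(\sigma(U)-\delta\big),
\]
which tends to $(d-k)\,\sigma(U)$ as $\delta\to0$.
\end{proof}

With $U=S^+$, we get packings of weight arbitrarily close to $(d-k)/2$.
This settles the cases $k\leq d-3$, but it just misses $k=d-2$, and hence the mean width in $\RR^3$.

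\subsection{An overhanging cap}

To do better, we use that only the centers of the caps have to lie in the hemisphere.

\begin{lemma}\label{lem:overhang}
For every $k\leq d-2$, there is a packing of total weight greater than $1$.
\end{lemma}

\begin{proof}
Let $C_0$ be a cap of radius $\pi/4$ whose center is orthogonal to $\nu$.
Since $d-1-k\geq1$, we have $\wt(C_0)=\sigma(C_0)+2\eta$ for some $\eta>0$.
Exactly half of $C_0$ lies in $S^+$, so the open set $U:=S^+\setminus C_0$ has measure $(1-\sigma(C_0))/2$.
Since $d-k\geq2$, Lemma~\ref{lem:fill} provides disjoint caps in $U$ with total weight at least $1-\sigma(C_0)-\eta$.
Together with $C_0$, they form a packing of weight at least $1+\eta$.
\end{proof}

In dimension three, no small caps are needed.

\begin{lemma}\label{lem:three}
For $d=3$ and $k=1$, there is a packing of three caps with total weight greater than $1$.
\end{lemma}

\begin{proof}
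Here $S$ is a circle.
Take the arcs of radius $\beta:=\arccos(4/5)$ centered at $\nu$ and at the two points of $S$ orthogonal to $\nu$.
They are disjoint because $\beta<\pi/4$.
Each has weight $(\beta+\cos\beta\sin\beta)/\pi$.
Since $\beta>\sin\beta=3/5$, the total weight exceeds
\[
\frac3\pi\left(\frac35+\frac{12}{25}\right)=\frac{3.24}\pi>1.\qedhere
\]
\end{proof}

Written in coordinates, the five centers obtained from this packing are
\[
\Big(0,\,0,\,\pm\sqrt{\ee^2-\ee^4s/4}\Big),\qquad
-\frac{\ee^2}2\Big(\pm\frac54,\,\sqrt s,\,0\Big),\qquad
-\frac{\ee^2}2\Big(0,\,\sqrt{\tfrac{25}{16}+s},\,0\Big).
\]

Our main result follows by inserting Lemmas~\ref{lem:overhang} and~\ref{lem:three} into Theorem~\ref{thm:criterion}.

\begin{theorem}\label{thm:main}
For every $d\geq3$ and every $k\in\{1,\ldots,d-2\}$, there is a finite set $X\subset\RR^d$ and a smooth contraction from $X$ to a set $X'$ such that $K(X)$ and $K(X')$ have non-empty interior and
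\[
V_k(K(X'))<V_k(K(X)).
\]
In particular, a contraction can decrease the mean width of an intersection of congruent balls in every dimension $d\geq3$.
For $d=3$, this happens with five balls.
\end{theorem}

\subsection{Monotone valuations}

Let $\varphi$ be a continuous valuation on the compact convex sets in $\RR^d$ that is invariant under rigid motions.
By Hadwiger's theorem~\cite{Schneider}, we can write $\varphi=\sum_{j=0}^d\alpha_jV_j$.
We call $\varphi$ \emph{monotone under smooth contractions} if no such motion decreases its value on an intersection of congruent balls, of any radius, whose interior is non-empty.

\begin{corollary}\label{cor:valuations}
The valuation $\varphi$ is monotone under smooth contractions if and only if $\alpha_1=\cdots=\alpha_{d-2}=0$ and $\alpha_{d-1},\alpha_d\geq0$.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:known}.
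For the converse, consider a smooth contraction of unit balls that changes $V_j$ by $\Delta_j$ for each $j$.
After scaling by $r$, it changes $\varphi$ by $\sum_{j\geq1}\alpha_jr^j\Delta_j$, so this sum is non-negative for all $r>0$.

Pushing two overlapping balls together gives $\Delta_j>0$ for all $j\geq1$.
Letting $r\to\infty$, we get $\alpha_d\geq0$.
If $\alpha_j=0$ for all $j\geq1$, we are done.
Otherwise, let $k\geq1$ be the smallest index with $\alpha_k\neq0$.
Letting $r\to0$ in the same example, we get $\alpha_k>0$.
If $k\leq d-2$, then Theorem~\ref{thm:main} gives a smooth contraction with $\Delta_k<0$, for which the sum is negative when $r$ is small.
Hence $k\geq d-1$, and the claim follows.
\end{proof}

\section{Concluding remarks}

For $k\leq d-2$, the behavior of $V_k$ under contractions is now settled in the negative.
For $k\in\{d-1,d\}$, a counterexample would have to be a contraction that cannot be carried out smoothly in $\RR^d$, and our method does not produce one.
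These cases include Alexander's planar conjecture and the Kneser--Poulsen conjecture.
Our result suggests that the right extension of Alexander's conjecture to higher dimensions concerns surface area.
It also shows that a proof of either conjecture cannot treat all intrinsic volumes alike, in contrast to the argument for uniform contractions in~\cite{BN}.

For $d\geq4$, we have not tried to keep the number of balls small, and the covering argument in Lemma~\ref{lem:fill} gives no explicit bound.
What is the smallest number of balls for which $V_k$ can decrease in $\RR^d$?
In particular, can the mean width in $\RR^3$ decrease with four balls?

\end{document}
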